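\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\U{\Upsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\g{\gamma}
\def\refpp#1{(\ref{#1})}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\LARGE Rank 128 even unimodular lattices\\[2mm] with minimum norm at least 10}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
To a subspace $W$ of a half-spin module over $\FF_2$ we attach a family of even
unimodular lattices $L(W,C)$, commensurable with the Barnes-Wall lattice of rank
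128. For an explicit $W$ of dimension 12, every $L(W,C)$ has minimum norm at
least 10. This improves the value 8 attained in rank 128 by the Barnes-Wall
lattice and by the lattices of Griess. The proof uses no computer. By averaging,
we also obtain minimum norms at least 12, 14, 16 and 18 in ranks 160, 200, 232
and 264.
\end{abstract}

\tableofcontents

\section{Introduction}

The minimum norm of an even unimodular lattice of rank $n$ is at most
$2\lfloor n/24\rfloor+2$, and the lattice is called {\it extremal} when equality
holds \cite[Chapter 7]{cs}. Using polarizations, Griess \cite{gr72} obtained
minimum norm 6 in rank 72 and minimum norm 8 in ranks 96, 120 and 128. Rank 72
was then settled by Nebe \cite{nebe}, who found an extremal lattice in Griess's
family; it is the only one there \cite{np}. Recently Sakamoto \cite{sak}
constructed extremal lattices of rank 88. These also have minimum norm 8.

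As far as we know, 136 was the smallest rank in which an even unimodular lattice
of minimum norm greater than 8 was known to exist. That existence comes from the
nonconstructive argument of Conway and Thompson \cite[Chapter II]{mh}, which
applies when the average number of unwanted vectors is less than 2. In rank 128
the average number of norm 8 vectors is about 52.

In this article we define even unimodular lattices $L(W,C)$ of rank 128
\refpp{family}. Our main result \refpp{main} is that, for the subspace $W$ given
in \refpp{defw}, {\it all $2^{66}$ lattices $L(W,C)$ have minimum norm at least
10.} We first pass from the Barnes-Wall lattice to a sublattice of index
$2^{12}$ which contains none of its minimal vectors. We then show that the dual
of this sublattice has no vector of even norm at most 8 outside the Barnes-Wall
lattice.

In \refpp{higher} we prove, without exhibiting them, that there are even
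unimodular lattices of minimum norms at least 12, 14, 16, 18 in ranks 160, 200,
232, 264. The Conway-Thompson argument needs ranks 176, 208, 240, 272.

We do not decide whether the extremal bound 12 is attained in rank 128, and we
do not improve Griess's value 8 in ranks 96 and 120.

Several ideas are borrowed. Hu and Nebe \cite{hn} used half-spin modules to
study lattices lying between two Barnes-Wall lattices. The passage to $L(W,C)$
is a case of Kneser's neighbor method. The proof of \refpp{nopure} imitates the
distance bound for Gabidulin codes \cite{gab}. The choice of $W$ was suggested
by Elkies's rank 128 Mordell-Weil lattice \cite{elk}, which is not unimodular
and does not enter the proofs. The identity \refpp{fourier} is standard in
quantum information theory \cite{gnw}. The use of a freely acting group to
strengthen an averaging argument follows Venkatesh \cite{ven} and Gargava
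\cite{gar}.

\section{Unimodular sublattices of $\U$}

\begin{de}
All lattices are rational and positive definite. The {\it norm} of $v$ is
$(v,v)$, and $\mu(L)$ is the least norm of a nonzero vector of $L$.
\end{de}

\begin{nota}\label{bw}
Let $b_\omega$, $\omega\in\FF_2^7$, be an orthogonal basis of a rational space,
each $b_\omega$ having norm $\frac1{16}$. For $I\subseteq\{1,\dots,7\}$ put
$$f_I:=2^{\lfloor (7-|I|)/2\rfloor}\sum_{{\rm supp}(\omega)\subseteq I}b_\omega .$$
This vector has norm 4 if $|I|$ is even and norm 8 if $|I|$ is odd. Let $\U$ be
the lattice with basis all the $f_I$. Let $L$ be the sublattice with basis
$$\{f_I : |I| \hbox{ odd}\}\cup\{2f_I : |I| \hbox{ even}\}.$$

Let $X_i$ be the permutation of the $b_\omega$ which changes the $i$th
coordinate of $\omega$, and let $Z_ib_\omega:=(-1)^{\omega_i}b_\omega$. These
isometries generate an extraspecial group $E\cong2^{1+14}_+$. Write $\bar g$ for
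the image of $g\in E$ in $V:=E/\{\pm1\}\cong\FF_2^{14}$. The rules
$g^2=(-1)^{Q(\bar g)}$ and $gh=(-1)^{B(\bar g,\bar h)}hg$ define a nondegenerate
quadratic form $Q$ on $V$, of Witt index 7, and its polar form $B$.
\end{nota}

The lattice $L$ is the Barnes-Wall lattice of rank 128. We quote the following
facts; see \cite{bw,be,bwy}.

\begin{thm}\label{bwfacts}
$L$ is even and unimodular, and $\mu(L)=8$. Every minimal vector of $L$ is a
multiple of a vector $\sum_{\omega\in A}(-1)^{p(\omega)}b_\omega$, where $A$ is
an affine subspace of $\FF_2^7$ and $p$ is a polynomial of degree at most 2.
\end{thm}

\begin{rem}\label{stab}
Let $v$ be a nonzero multiple of a vector of the shape in \refpp{bwfacts}, for
instance some $f_I$. A translation which preserves $A$ changes $p$ by an affine
function, and up to sign this change is undone by $2^{7-\dim A}$ products of the
$Z_i$. So $v$ is an eigenvector of all $g$ with $\bar g$ in a certain
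7-dimensional subspace $\Lambda$ of $V$. (It is a stabilizer state; compare
\cite{ks}.) The subspace $\Lambda$ is totally singular, because an element of
square $-1$ has no real eigenvector. If $\bar g\notin\Lambda$, then $g$
anticommutes with a lift of some element of $\Lambda$, whence $(v,gv)=0$. Thus
$(v,gv)\in\{0,\pm(v,v)\}$ for all $g\in E$.
\end{rem}

\begin{lem}\label{comm}
(i) For $g\in E$ we have $(1-g)\U\le L$ and $(1-g)L\le2\U$.

(ii) $\U\cong\frac1{\sqrt2}L$, and the dual of $\U$ is $2\U$. In particular,
norms in $\U$ are integers and $\mu(2\U)=16$.
\end{lem}
\begin{proof}
(i) Let $\eta=1$ for $|I|$ even and $\eta=2$ for $|I|$ odd. Then $(1-X_i)f_I$ is
$0$ if $i\in I$ and is $2f_I-\eta f_{I\cup\{i\}}$ otherwise. Also $(1-Z_i)f_I$
is $0$ if $i\notin I$ and is $2f_I-\eta f_{I\setminus\{i\}}$ otherwise. This
proves (i) for the generators and shows that $E$ preserves $\U$ and $L$. Now use
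$1-gh=(1-g)+g(1-h)$.

(ii) Take $g\in E$ with $g^2=-1$. Then $1-g$ doubles norms and has determinant
$2^{64}=|\U:L|$, so $(1-g)\U=L$. The adjoint of $1-g$ is $1+g$, so the dual of
$\U$ is $(1+g)L=2\U$.
\end{proof}

\begin{nota}\label{spinnota}
Put $S^0:=\U/L$, $S^1:=L/2\U$ and $S:=S^0\oplus S^1$. Write $[v]_0\in S^0$ and
$[u]_1\in S^1$ for the classes of $v\in\U$ and $u\in L$. Define
$$\bar g\,[v]_0:=[(1-g)v]_1,\qquad \bar g\,[u]_1:=[\tfrac12(1-g)u]_0,\qquad
\la[v]_0,[u]_1\ra:=2(v,u)\bmod 2.$$
Extend $\la\ ,\ \ra$ to a symmetric form on $S$ which vanishes on $S^0$ and on
$S^1$. By \refpp{comm}, these rules respect classes and the form is
nondegenerate.
\end{nota}

Spin modules and pure spinors are reviewed in Section \ref{appspin}.

\begin{lem}\label{isspin}
(i) $S$ is a spin module \refpp{spindef} for $V$.

(ii) The basis vectors $[f_I]_0$ ($|I|$ even) and $[f_I]_1$ ($|I|$ odd) of $S$
are pure spinors. So is $[u]_1$, for every minimal vector $u$ of $L$.
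\end{lem}
\begin{proof}
(i) The element $g=-1$ acts as 0. Since $1-gh=(1-g)+(1-h)-(1-g)(1-h)$, it
follows from \refpp{comm}(i) that the action is linear in $\bar g$. The square
of $\bar g$ is induced by $\frac12(1-g)^2$. This is $1-g$ if $g^2=1$ and $-g$ if
$g^2=-1$, so it induces the scalar $Q(\bar g)$. The adjoint of $1-g$ is
$1-g^{-1}$, and $g^{-1}=\pm g$, so $\bar g$ is self-adjoint.

(ii) These classes are nonzero; for $[u]_1$ use $\mu(2\U)=16$. Let $v$ be one of
the vectors and let $\Lambda$ be as in \refpp{stab}. For $\bar g\in\Lambda$ we
have $(1-g)v\in\{0,2v\}$, so $\Lambda$ annihilates the class of $v$.
\end{proof}

\begin{nota}\label{family}
For a subspace $W$ of $S^0$, define
$$L^W:=\{v\in\U : [v]_0\in W\},\qquad L_W:=\{u\in L : \la W,[u]_1\ra=0\}.$$
Then $2\U\le L_W\le L\le L^W\le\U$ and $(L^W,L_W)\le\ZZ$. So the norm modulo 2
is a quadratic form on the $\FF_2$-space $L^W/L_W$, and $L/L_W$ is totally
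singular. A {\it complement} means a totally singular subspace $C$ with
$L^W/L_W=C\oplus L/L_W$. We let $L(W,C)$ be the preimage of $C$ in $L^W$.
\end{nota}

\begin{prop}\label{unimod}
Let $d=\dim W$.

(i) There are exactly $2^{d(d-1)/2}$ complements.

(ii) $L(W,C)$ is even and unimodular, and $L(W,C)\cap L=L_W$.
\end{prop}
\begin{proof}
(i) Choose $v_1,\dots,v_d\in\U$ whose classes are a basis of $W$. Choose
$u_1,\dots,u_d\in L$ such that $2(v_i,u_j)$ is odd just when $i=j$; they give a
basis of $L/L_W$. The vectors
$$v_i':=v_i+(v_i,v_i)\,u_i+\sum_{j<i}2(v_i,v_j)\,u_j$$
have even norms and integral inner products, so they span a complement. Every
linear complement to $L/L_W$ is spanned by vectors $v_i'+\sum_j\beta_{ij}u_j$
for a unique matrix $\beta$ over $\FF_2$. It is totally singular exactly when
$\beta$ is alternating.

(ii) All norms in $L(W,C)$ are even, so this lattice is integral. It meets $L$
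in $L_W$, which has index $2^d$ in both. So it has determinant 1.
\end{proof}

\section{A sublattice $L_W$ without norm 8 vectors}

Let $\KK$ be an algebraic closure of $\FF_2$. A subscript $\KK$ denotes
extension of scalars. The Frobenius map $\sigma$ acts semilinearly on $V_\KK$
and $S_\KK$, with fixed points $V$ and $S$.

\begin{nota}\label{gamma}
The quadratic forms $\Tr_{\FF_{64}/\FF_2}(a^{65})$ on $\FF_{4096}$ and $b^3$ on
$\FF_4$ both have minus type. So their orthogonal sum is isometric to $V$, and
we identify the two. Writing
$$(a,b)=\sum_{j=0}^{11}a^{2^j}\g_j+b\,\delta_0+b^2\delta_1$$
defines a basis $\g_j$ ($j\in\ZZ/12$), $\delta_j$ ($j\in\ZZ/2$) of $V_\KK$. It
is a hyperbolic basis, with pairs $\{\g_j,\g_{j+6}\}$ and
$\{\delta_0,\delta_1\}$. Moreover $\sigma\g_j=\g_{j+1}$ and
$\sigma\delta_j=\delta_{j+1}$.

In \refpp{stdbasis} take $y_i=\g_i$, $y_i^*=\g_{i+6}$ for $0\le i\le5$, and
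$y_6=\delta_1$, $y_6^*=\delta_0$. After exchanging the names of $\delta_0$ and
$\delta_1$ if necessary, $s_\emptyset\in S^0_\KK$. For
$I\subseteq\{0,\dots,5\}$, let $e_I$ and $e_I'$ be the members of
$\{s_I,s_{I\cup\{6\}}\}$ which lie in $S^0_\KK$ and $S^1_\KK$, respectively.
\end{nota}

\begin{nota}\label{defw}
For $0\le j\le5$ let $I_j:=\{0,\dots,j-1\}$ and
$I_{j+6}:=\{j,\dots,5\}$. For $j\in\ZZ/12$ put $p_j:=e_{I_j}$ and
$p_j':=e'_{I_j}$. The spinor $p_j$ is pure, with annihilator
$$\Lambda_j:=\spn\{\g_{j-6},\dots,\g_{j-1},\delta_j\}.$$
Since $\sigma\Lambda_j=\Lambda_{j+1}$, the map $\sigma$ permutes the twelve
lines $\KK p_j$ cyclically. From now on,
$$W:=S^0\cap\spn_\KK\{p_0,\dots,p_{11}\}.$$
By Galois descent, $W$ has dimension 12 and $W_\KK$ is the span of the $p_j$.
If $w=\sum w_jp_j$ is a nonzero element of $W$, then {\it every $w_j$ is
nonzero}, because $\sigma w=w$.
\end{nota}

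\begin{prop}\label{nopure}
$\mu(L_W)\ge10$.
\end{prop}
\begin{proof}
Otherwise $L_W$ contains a minimal vector $u$ of $L$. By \refpp{isspin},
$[u]_1$ is pure. Its annihilator $\Lambda\le V_\KK$ is stable under $\sigma$.
The pure spinors $p_6$ and $[u]_1$ are orthogonal and have opposite parities. So
$\dim(\Lambda\cap\Lambda_6)\ge2$, by \refpp{purefacts}(ii). Hence $\Lambda$
contains a nonzero $t\in\spn\{\g_0,\dots,\g_5\}$.

The seven vectors $t,\sigma t,\dots,\sigma^6t$ lie in $\Lambda$ and in
$\spn\{\g_0,\dots,\g_{11}\}$. They are independent, since their last nonzero
coordinates occupy different positions. But a nondegenerate quadratic space of
dimension 12 has no totally singular subspace of dimension 7.
\end{proof}

The second property of $W$ concerns the quadratic forms $q_z$ of
\refpp{quadrics} and the vector $x(w)$ of \refpp{linear}(i). Note that
$x(w)\in V$ for $w\in S^0$, since $w$ is a sum of pure spinors $[f_I]_0$.

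\begin{prop}\label{notpure}
Let $0\ne w\in W$ and $x:=x(w)$. Then $x\ne0$, and $q_z(xw)\ne0$ for
$z=\g_2\g_4\g_5$.
\end{prop}
\begin{proof}
The sets $I_j$ and $I_l$ differ in one element only when $l=j\pm1$. So
$$\g_jp_j=p'_{j+1},\qquad \g_{j+5}\,p_j=p'_{j-1},\qquad \delta_{j+1}p_j=p'_j$$
are the only cases where one of our basis vectors of $V_\KK$ takes $p_j$ to some
$p'_l$. Also $\la p_i,e'_J\ra$ is 1 if $J=I_{i+6}$ and is 0 otherwise. Write
$w=\sum w_jp_j$ and $n_j:=w_jw_{j+6}$. From
$B(t,x)=\sum_{i<j}w_iw_j\la p_i,tp_j\ra$ we get $B(\g_j,x)=w_jw_{j+7}$,
$B(\delta_1,x)=n_0+n_2+n_4$ and $B(\delta_0,x)=n_1+n_3+n_5$. Therefore
$$x=\sum_{j=0}^{11}x_j\g_j+(n_0+n_2+n_4)\delta_0+(n_1+n_3+n_5)\delta_1,
\qquad x_j:=w_{j+1}w_{j+6}.$$
In particular $x\ne0$.

Write $xw=\sum a_Ie'_I$, and omit braces and commas in subscripts. The value
$\la e'_I,ze'_J\ra$ is 1 if $\{0,1,3\}$ is the disjoint union of $I$ and $J$,
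and is 0 otherwise. So \refpp{quadrics} gives
$$q_z(xw)=a_\emptyset a_{013}+a_0a_{13}+a_1a_{03}+a_3a_{01}.$$
The term $w_jp_j$ contributes to $a_I$ only if $I_j$ and $I$ differ in at most
one element. This gives
\begin{align*}
a_{13}&=0,\\
a_{1}&=x_1w_0+x_6w_2=w_2w_7w_0+w_7w_0w_2=0,\\
a_{013}&=x_3w_2+x_8w_4=w_4w_9w_2+w_9w_2w_4=0,\\
a_{3}&=x_3w_0=w_0w_4w_9,\\
a_{01}&=x_1w_1+x_8w_3+(n_1+n_3+n_5)w_2=w_2n_5.
\end{align*}
Hence $q_z(xw)=w_0w_2w_4w_5w_9w_{11}\ne0$.
\end{proof}

\section{Minimum norms for rank 128 $L(W,C)$}

\begin{nota}
Adapting a term from \cite{gr72}, we call a vector of $L^W\setminus L$ an
{\it offender} if its norm is even and at most 8.
\end{nota}

We shall prove that offenders do not exist. The link between norms and spinors
is a pair of congruences.

\begin{lem}\label{cong}
(i) Let $v\in\U$ and let $\bar g$ be nonzero and singular. Then $(v,gv)$ is an
integer, and $(v,v)-(v,gv)\equiv B(\bar g,x([v]_0))\pmod 2$.

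(ii) Let $u\in L$ and let $z=\bar g_1\bar g_2\bar g_3$ be a singular 3-product
\refpp{products}. Put $R:=(1-g_1)(1-g_2)(1-g_3)$. Then
$(u,Ru)\equiv4q_z([u]_1)\pmod 8$.
\end{lem}
\begin{proof}
(i) The operator $1-g$ is symmetric. Expand $(v,(1-g)v)$ in the basis $f_I$. The
diagonal terms are divisible by 4, by \refpp{stab}. The coefficient
$2(f_I,(1-g)f_J)$ of a cross term is an integer, congruent modulo 2 to
$\la[f_I]_0,\bar g[f_J]_0\ra$. Each $[f_I]_0$ is pure or zero. So by
\refpp{quadrics} the total is congruent to
$q_{\bar g}([v]_0)=B(\bar g,x([v]_0))$.

(ii) The $g_i$ are commuting involutions, so $R$ is symmetric. By
\refpp{spinnota}, $z[f]_1=[\frac14Rf]_0$ for $f\in L$. Expand $(u,Ru)$ in the
basis of $L$ from \refpp{bw}. Its members have norm 8 or 16, so the diagonal
terms are divisible by 8, by \refpp{stab}. The coefficient of a cross term is
$$2(f,Rf')=4\cdot2(f,\tfrac14Rf')\equiv4\la[f]_1,z[f']_1\ra\pmod 8 .$$
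Each basis vector has pure or zero class in $S^1$, so \refpp{quadrics} applies
again.
\end{proof}

\begin{nota}
For the next two lemmas, $v$ is an offender, $w:=[v]_0$ and $x:=x(w)$. By
\refpp{notpure}, $x\ne0$. For $t=\bar g\in V$ put $P(t):=(v,gv)^2$. If $Q(t)=1$,
then $g$ is skew-symmetric and $P(t)=0$.
\end{nota}

\begin{lem}\label{tight}
We have $(v,v)=8$, $Q(x)=0$ and $P(x)=0$. Also $P(h)=P(h+x)$ for all
$h\in x^\perp\setminus\{0,x\}$.
\end{lem}
\begin{proof}
Let $\Gamma:=\{t\in V : Q(t)=0,\ B(t,x)=1\}$. Subtracting two cases of
\refpp{fourier} gives, for $h\in V$,
\begin{equation*}
\sum_{t\in\Gamma}(-1)^{B(t,h)}P(t)=64\,\bigl(P(h)-P(h+x)\bigr).\tag{a}
\end{equation*}
The characteristic function of $\Gamma$ is
$\frac14(1+(-1)^{Q(t)})(1-(-1)^{B(t,x)})$. Since $Q$ has plus type,
$\sum_{t\in V}(-1)^{Q(t)+B(t,h)}=128(-1)^{Q(h)}$. So
\begin{equation*}
\sum_{t\in\Gamma}(-1)^{B(t,h)}=4096\,({\bf 1}_{h=0}-{\bf 1}_{h=x})
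+32\bigl((-1)^{Q(h)}-(-1)^{Q(h+x)}\bigr).\tag{b}
\end{equation*}
As $(v,v)$ is even, \refpp{cong}(i) shows that $P(t)$ is an odd square for
$t\in\Gamma$. Taking $h=0$ in (a) and (b), we get
$$4096+32\bigl(1-(-1)^{Q(x)}\bigr)=|\Gamma|\le\sum_{t\in\Gamma}P(t)
=64\bigl((v,v)^2-P(x)\bigr)\le4096 .$$
Equality must hold throughout. This proves the first three assertions and shows
that $P=1$ on $\Gamma$. So (a) and (b) have the same left side. If
$h\in x^\perp\setminus\{0,x\}$, then $Q(h+x)=Q(h)$ and the right side of (b) is
0.
\end{proof}

\begin{lem}\label{ispure}
$q_z(xw)=0$ for every singular 3-product $z$.
\end{lem}
\begin{proof}
Choose $g_0\in E$ with $\bar g_0=x$. By \refpp{tight}, $g_0^2=1$ and the vector
$u:=(1-g_0)v\in L$ has norm 16. We have $[u]_1=xw$ and $g_0u=-u$.

We claim that $(u,gu)\in8\ZZ$ for all $g\in E$. If $g$ anticommutes with $g_0$,
then $u$ and $gu$ lie in different eigenspaces of $g_0$, so $(u,gu)=0$. If
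$\bar g\in\{0,x\}$, then $(u,gu)=\pm16$. In the remaining case
$\bar g\in x^\perp\setminus\{0,x\}$, and by \refpp{tight}
$$(u,gu)=2\bigl((v,gv)-(v,gg_0v)\bigr)\in\{0,\ 4(v,gv)\}.$$
Here $(v,gv)$ is even: it is 0 if $Q(\bar g)=1$, and \refpp{cong}(i) applies if
$Q(\bar g)=0$. This proves the claim.

Each operator $R$ in \refpp{cong}(ii) is a sum of elements of $E$. So
$q_z(xw)=0$ whenever the factors of $z$ lie in $V$. Now use \refpp{linear}(ii).
\end{proof}

\begin{thm}\label{main}
Let $W$ be as in \refpp{defw}. For each of the $2^{66}$ complements $C$, the
lattice $L(W,C)$ is an even unimodular lattice of rank 128 with minimum norm at
least 10.
\end{thm}
\begin{proof}
The lattice is even and unimodular by \refpp{unimod}. Since \refpp{ispure}
contradicts \refpp{notpure}, there are no offenders. So the vectors of $L(W,C)$
outside $L$ have norm at least 10. The other vectors lie in $L_W$, and
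\refpp{nopure} applies to them.
\end{proof}

\begin{rem}
One such lattice is generated by $L_W$ and the twelve vectors $v_i'$ from the
proof of \refpp{unimod}. By the extremal bound, $\mu(L(W,C))$ is 10 or 12. We
expect that it is always 10, but have not proved this. We have not sorted the
$L(W,C)$ into isometry classes.
\end{rem}

\section{Some higher ranks}

This section is independent of the previous ones.

\begin{nota}\label{icos}
Let $F:=\QQ(\sqrt5)$, $\tau:=\frac12(1+\sqrt5)$ and $\epsilon:=\tau/\sqrt5$, a
totally positive generator of the inverse different. Let $\OO$ be the icosian
ring \cite[Chapter 8]{cs}, a maximal order in the Hamilton quaternions over $F$.
Its group $\OO^1$ of elements of reduced norm 1 has order 120. We have
$\OO/2\OO\cong{\rm Mat}_2(\FF_4)$, and $\OO^1$ maps onto $SL_2(4)$.

For even $k$, let ${\mathcal G}_k$ be the genus of the left $\OO$-module
$\OO^{k/2}$ with Hermitian form $H(v)=\sum v_i\bar v_i$. A lattice
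$U\in{\mathcal G}_k$ is an even unimodular $\ZZ$-lattice of rank $4k$ under
$(v,v):=2\Tr(\epsilon H(v))$, since $\OO$ itself becomes $E_8$. The group
$\OO^1$ acts freely on $U\setminus\{0\}$. A {\it random} member of
${\mathcal G}_k$ is a class chosen with probability proportional to the
reciprocal of the order of its automorphism group.
\end{nota}

We quote the Siegel-Weil formula \cite[Th\'eor\`eme 5]{weil} for this genus; it
is used in this form for $k=6$ in \cite[Section 3]{hoehn}. For $k\ge4$, the
average theta series of ${\mathcal G}_k$ is the Hilbert Eisenstein series of
weight $k$. That is, for totally positive $t\in\ZZ[\tau]$, the expected number
of $v\in U$ with $H(v)=t$ is
$$a(t)=\frac{(2\pi)^{2k}}{(k-1)!^2\,5^{k-1/2}\,\zeta_F(k)}
\sum_{{\mathfrak a}\mid(t)}N({\mathfrak a})^{k-1}.$$

\begin{lem}\label{estimate}
Let $20\le k\le66$. Let $A(m)$ be the expected number of vectors of norm $2m$ in
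a random member of ${\mathcal G}_k$, and put
$$c_k:=\frac{2\pi^{2k+1/2}}{(k-1)!^2\sqrt{k-1}}.$$
Then $A(m)\le6c_km^{2k-1}$ for all $m\ge1$. If $m^2\ge0.45(k-1)$, then
$A(m)\le1.01\,c_km^{2k-1}$.
\end{lem}
\begin{proof}
The totally positive $t$ with $\Tr(\epsilon t)=m$ are given by
$\epsilon t=\frac12(m+l/\sqrt5)$, where $l\equiv m\pmod2$ and $l^2<5m^2$. Their
norms satisfy $N(t)=\frac14(5m^2-l^2)\le\frac54m^2e^{-l^2/(5m^2)}$. The divisor
sum in $a(t)$ is at most $\zeta_F(k-1)N(t)^{k-1}$. Poisson summation over
$l\in m+2\ZZ$ now gives
$$A(m)\le c_km^{2k-1}\,\zeta_F(k-1)\sum_{j\in\ZZ}e^{-\alpha j^2},
\qquad \alpha:=\frac{5\pi^2m^2}{4(k-1)} .$$
Here $\zeta_F(k-1)<1.0001$. The last sum is at most $1+\sqrt{\pi/\alpha}<5.1$.
If $m^2\ge0.45(k-1)$, then $\alpha>5.5$ and the sum is less than $1.009$.
\end{proof}

\begin{prop}\label{r160}
Some even unimodular lattice of rank 160 has minimum norm at least 12.
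\end{prop}
\begin{proof}
Let $U\in{\mathcal G}_{20}$. Since $U$ is 2-adically isometric to $\OO^{10}$, we
may identify $U/2U$ with the $2\times20$ matrices over $\FF_4$. Then $\OO$ acts
on the left, and $H$ modulo 2 is a symplectic product of the two rows. So
$Sp_{20}(4)$ acts on the right, commuting with $\OO$ and preserving $H$ modulo
2.

Choose $U_1,U_2\in{\mathcal G}_{20}$ and $\varphi\in Sp_{20}(4)$ independently
at random. Put
$$M:=\{v_1\oplus v_2\in U_1\oplus U_2 : (v_1+2U_1)\varphi=v_2+2U_2\},$$
with half the usual inner product. If $v_i$ has norm $2m_i$ in $U_i$, then
$v_1\oplus v_2$ has norm $m_1+m_2$. This is even for vectors of $M$, because
$H(v_1)\equiv H(v_2)\pmod2$. As $M$ has index $2^{80}$, it is even and
unimodular.

We have $c_{20}<4.23\cdot10^{-15}$, so $A(1)+A(2)<0.014$. Thus
$\mu(U_1),\mu(U_2)\ge6$ with probability at least $0.97$. In that event, let $Y$
be the number of nonzero vectors of $M$ of norm at most 10. Otherwise put
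$Y:=0$.

Let $v_1\oplus v_2$ be counted by $Y$. Neither component is 0, since the other
would lie in $2U_i$ and have $m_i\ge12$. Hence $m_1,m_2\ge3$. Also the maps
$v_1\oplus v_2\mapsto uv_1\oplus\pm uv_2$, $u\in\OO^1$, permute these vectors
freely, so 240 divides $Y$.

Suppose that the rows of $v_1$ modulo 2 are dependent. Then so are those of
$v_2$. Take $\rho\in\OO$ of reduced norm 2; it has rank 1 modulo 2. For each $i$
there is $u\in\OO^1$ with $\rho uv_i\in2U_i$. Then $\frac12\rho uv_i\in U_i$ has
norm $m_i$. So $m_1,m_2\ge6$, a contradiction.

The rows are therefore independent. By Witt's theorem, the orbit of $v_1+2U_1$
under $Sp_{20}(4)$ has length at least $(4^{20}-1)(4^{19}-4)>2^{78}/1.001$. So
the expectation of $Y$ is at most
$$1.001\cdot2^{-78}\sum a(t_1)a(t_2),$$
summed over $t_1\equiv t_2\pmod 2$ such that $m_i=\Tr(\epsilon t_i)$ satisfy
$m_i\ge3$ and $m_1+m_2\in\{6,8,10\}$.

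A pair $(m_1,m_2)$ contributes at most $A(m_1)A(m_2)$ to the sum. If $m_2$ is
odd, it contributes at most half as much. Indeed, in the notation of the proof
of \refpp{estimate}, the map $l\mapsto-l$ preserves $a(t_2)$ and changes $t_2$
by $l/\tau\not\equiv0\pmod2$. So the sum is at most $(1.01c_{20})^2$ times
$$\tfrac12\bigl(9^{39}+2\cdot15^{39}+2\cdot21^{39}+25^{39}\bigr)
+16^{39}+2\cdot24^{39}<0.91\cdot25^{39}.$$
Since $(1.01c_{20})^2\,25^{39}\,2^{-78}<200$, the expectation of $Y$ is less
than 183. Hence $Y>0$ with probability less than $183/240<0.77$. So
$\mu(M)\ge12$ with probability at least $0.2$.
\end{proof}

\begin{thm}\label{higher}
For each of the following pairs $(n,\mu)$, some even unimodular lattice of rank
$n$ has minimum norm at least $\mu$:
$$(160,12),\qquad(200,14),\qquad(232,16),\qquad(264,18).$$
(The extremal bounds are 14, 18, 20 and 24.)
\end{thm}
\begin{proof}
The first pair is \refpp{r160}. For the others take $(k,m)=(50,6)$, $(58,7)$,
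$(66,8)$. Then $c_km^{2k-1}$ is less than $8$, $21$, $55$, respectively, and
$(1-1/m)^{2k-1}<10^{-7}$. By \refpp{estimate}, $A(1)+\dots+A(m)<56$. In every
member of ${\mathcal G}_k$, the number of nonzero vectors of norm at most $2m$
is a multiple of 120. So it is 0 for some member.
\end{proof}

\begin{rem}
Since $c_{32}4^{63}<53$, the same argument gives a second, nonconstructive,
proof that minimum norm at least 10 occurs in rank 128. It fails in rank 120,
where the average number of norm 8 vectors is nearly 1900.
\end{rem}

\section{Appendix: spinors in characteristic 2}\label{appspin}

\begin{de}\label{spindef}
A {\it spin module} for $V$ is a 128-dimensional space $S=S^0\oplus S^1$ with a
nondegenerate symmetric form $\la\ ,\ \ra$ and a linear map
$V\to{\rm End}(S)$. Each $t\in V$ is required to be self-adjoint, to map each
summand into the other, and to satisfy $t^2=Q(t)$. Then $tt'+t't=B(t,t')$, and
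$S$ is the irreducible module for the Clifford algebra of $V$.

A nonzero element of $S_\KK$ is a {\it pure spinor} if its annihilator in
$V_\KK$ is a 7-dimensional totally singular subspace.
\end{de}

\begin{nota}\label{stdbasis}
Let $y_i,y_i^*$ ($0\le i\le6$) be a hyperbolic basis of $V_\KK$. The common
kernel of the $y_i^*$ is a line $\KK s_\emptyset$. The pure spinors
$s_I:=(\prod_{i\in I}y_i)s_\emptyset$, for $I\subseteq\{0,\dots,6\}$, form a
basis of $S_\KK$. The operator $y_i$ inserts $i$ in the subscript and $y_i^*$
deletes it; the result is 0 when this is impossible.

The images of $y_i$ and $y_i^*$ are totally isotropic, so $\la s_I,s_J\ra=0$
unless $I$ and $J$ are complementary. The remaining values are all equal, and we
scale $s_\emptyset$ so that they are 1.
\end{nota}

The next facts hold in every characteristic \cite[Chapter III]{chev}.

\begin{thm}\label{purefacts}
(i) Each maximal totally singular subspace annihilates exactly one line of
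spinors. This line lies in $S^0_\KK$ or in $S^1_\KK$, which defines its parity.

(ii) Let $s,s'$ be pure, with annihilators $\Lambda,\Lambda'$. They have
opposite parities if and only if $\dim(\Lambda\cap\Lambda')$ is even. Also
$\la s,s'\ra\ne0$ if and only if $\Lambda\cap\Lambda'=0$.

(iii) The nonzero multiples of the spinors $\sum_{|I|\ {\rm even}}\Pf(A_I)s_I$
are Zariski dense among the pure spinors with the parity of $s_\emptyset$. Here
$A$ runs over alternating $7\times7$ matrices and $A_I$ is a principal
submatrix.
\end{thm}

\begin{de}\label{products}
A {\it singular $r$-product} is an operator $z=t_1\cdots t_r$ on $S_\KK$, where
$t_1,\dots,t_r$ is a basis of a totally singular subspace of $V_\KK$.
\end{de}

The following quadrics go back to Cartan and Chevalley.

\begin{lem}\label{quadrics}
Let $z$ be a singular $r$-product, with $r=1$ or $3$. On each of $S^0_\KK$ and
$S^1_\KK$ there is a quadratic form $q_z$ such that
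$$q_z\Bigl(\sum_i\lambda_i\xi_i\Bigr)=\sum_{i<j}\lambda_i\lambda_j\la\xi_i,z\xi_j\ra$$
for all scalars $\lambda_i$ and all pure spinors $\xi_i$ of the given parity.
\end{lem}
\begin{proof}
We need a form which has polar form $\la s,zs'\ra$ and vanishes on pure spinors.
Put $D:=\{0,\dots,6-r\}$. Choose a hyperbolic basis in which the factors of $z$
are the $y_i$ with $i\notin D$. Exchanging $y_0$ and $y_0^*$ if necessary, we
may assume that $s_\emptyset$ has the given parity. Define
$q_z(\sum a_Is_I):=\sum a_Ia_J$, summed over the unordered partitions $\{I,J\}$
of $D$ into two sets of even size, the empty set being allowed.

This has the required polar form. If $a_I=\Pf(A_I)$, then the monomial of each
perfect matching of $D$ occurs $2^{|D|/2-1}$ times in the sum. As $|D|$ is 4 or
6, the sum is 0. Now use \refpp{purefacts}(iii).
\end{proof}

\begin{lem}\label{linear}
Let $s=\sum\lambda_i\xi_i$, where the $\xi_i$ are pure spinors of one parity.

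(i) There is a unique $x(s)\in V_\KK$ such that $q_t(s)=B(t,x(s))$ for all
singular $t\ne0$. It satisfies
$B(t,x(s))=\sum_{i<j}\lambda_i\lambda_j\la\xi_i,t\xi_j\ra$ for all $t\in V_\KK$.

(ii) If $q_z(s)=0$ for all singular 3-products with factors in $V$, then
$q_z(s)=0$ for all singular 3-products.
\end{lem}
\begin{proof}
The function $\psi(z):=\sum_{i<j}\lambda_i\lambda_j\la\xi_i,z\xi_j\ra$ is linear
on ${\rm End}(S_\KK)$. It equals $q_z(s)$ on singular 1-products and 3-products.
Singular vectors span $V_\KK$, so (i) follows.

For (ii), take a hyperbolic basis $y_i,y_i^*$ of $V$. By hypothesis, $\psi$
vanishes on products of three basis vectors with different indices. Let $t$ be a
basis vector, and let $i,j$ be distinct and different from the index of $t$. The
hypothesis also applies to $(y_i+y_j)(y_i^*+y_j^*)t$ and
$(y_i+y_j^*)(y_i^*+y_j)t$. It gives
$$\psi(y_iy_i^*t)=\psi(y_jy_j^*t)=\psi(y_j^*y_jt).$$
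Call this common value $\ell(t)$, and extend $\ell$ linearly. Since
$y_jy_j^*+y_j^*y_j=1$, we get $\psi(t)=0$. So $\psi$ vanishes on $V_\KK$, and
the trilinear form $\psi(t_1t_2t_3)$ is alternating. Therefore
$$\psi(t_1t_2t_3)=B(t_1,t_2)\ell(t_3)+B(t_1,t_3)\ell(t_2)+B(t_2,t_3)\ell(t_1),$$
as both sides are alternating and agree on triples of distinct basis vectors.
The right side is 0 when the $t_i$ are pairwise orthogonal.
\end{proof}

\section{Appendix: a Fourier identity}

\begin{lem}\label{fourier}
In the notation of \refpp{bw}, let $v$ be any vector and put
$P(\bar g):=(v,gv)^2$. Then, for all $h\in V$,
$$\sum_{t\in V}(-1)^{B(t,h)}P(t)=128\,P(h).$$
\end{lem}
\begin{proof}
Choose one $g\in E$ above each element of $V$. Noncentral elements of $E$ have
trace 0. So these $2^{14}$ operators are an orthogonal basis of the space of all
operators, each of norm 128 for the trace form. Parseval's formula, applied to
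the operators $(v,\cdot)v$ and $(v',\cdot)v'$, gives
$$\sum_g(v,gv)(v',gv')=128\,(v,v')^2 .$$
Take $v'=g'v$, where $g'\in E$ lies above $h$. Then
$(v',gv')=(-1)^{B(\bar g,h)}(v,gv)$ and $(v,v')^2=P(h)$.
\end{proof}

\end{document}
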